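\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A Short Proof of the Optimal Threshold for \\ Non-Adaptive Probabilistic Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bay, Price, and Scarlett determined, to first order and in every sparsity regime, how many non-adaptive group tests are needed to recover a random defective set with high probability. Their proof treats the densest regimes, and relies on the work of Coja-Oghlan \emph{et al.} for the others. We give a short, self-contained proof of the whole theorem, including polynomial-time decoding. For the lower bound, a monotonicity argument reduces all regimes to a single prevalence, at which one averaging step replaces the earlier pruning procedures. For the upper bound, we build a spatially coupled design from independent random partitions, so that its analysis needs only elementary tail bounds and one expansion property.
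\end{abstract}

\section{Introduction}

Group testing began with Dorfman's proposal to screen blood samples in pools \cite{Dor43}, and has since become a basic model of sparse recovery \cite{AJS19}.

In this problem, an unknown set $S \subseteq [n] = \{1,\dots,n\}$ of items is \emph{defective}. A \emph{test} is a subset of $[n]$, and its outcome is positive if it meets $S$ and negative otherwise. We study \emph{non-adaptive} strategies, which fix all $T$ tests in advance, possibly at random. A decoder sees the tests and their outcomes, and it \emph{succeeds} if it outputs exactly $S$.

Our main model is the \emph{i.i.d.~prior}, under which the items are defective independently with a known probability $p \le \frac12$, called the \emph{prevalence}. In this model we write $k = np$. We also consider the \emph{combinatorial prior}, under which $S$ is uniform among the sets of a known size $k \le \frac n2$. In both models, we assume only that $k \to \infty$ as $n \to \infty$.

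\section{Existing Results and Contributions}

\subsection{Main Existing Results and the New Proof}

The required number of tests is governed by
\begin{equation}
  T^* = \max\Big\{ k\log_2\frac nk,\ \frac{k \ln k}{(\ln 2)^2} \Big\}.
\end{equation}
The first term is the classical counting bound (e.g., see \cite{BJA13}). The full picture was obtained in three steps:
\begin{itemize}
  \item For $k = \Theta(n)$, Aldridge \cite{Ald19} showed that vanishing error probability requires essentially $n$ tests.
  \item For $k = \lceil n^\theta \rceil$ with fixed $\theta \in (0,1)$, Coja-Oghlan, Gebhard, Hahn-Klimroth, and Loick \cite{CGHL21} showed that $T^*$ is the threshold, and attained it in polynomial time using spatial coupling.
  \item For $k = n^{1-o(1)}$, Bay, Price, and Scarlett \cite{BPS22} refined the lower bound of \cite{CGHL21}, and extended the analysis of the Definite Defectives algorithm from \cite{JAS19}.
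\end{itemize}
The resulting theorem, which we reprove, is the following.

\begin{thm}[\cite{BPS22}] \label{thm:main}
Consider the i.i.d.~prior with $p \le \frac12$ and $k = np \to \infty$, and fix $\epsilon > 0$.
\begin{itemize}
  \item[(i)] Some design with at most $\min\{(1+\epsilon)T^*, n\}$ tests has a polynomial-time decoder that succeeds with probability $1-o(1)$.
  \item[(ii)] With $T \le (1-\epsilon)\min\{T^*, n\}$ tests, every design and decoder succeed with probability $o(1)$.
\end{itemize}
\end{thm}

Our estimates for (ii) are uniform over designs and hold along any subsequence of values of $n$. Hence, any success probability bounded away from zero requires $(1-\epsilon)\min\{T^*,n\}$ tests for all large $n$. A few more lines give the version for a fixed number of defectives.\footnote{The corresponding corollary in \cite{BPS22} also allows bounded $k$. That classical case lies outside Theorem \ref{thm:main}, and we do not revisit it.}

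\begin{cor}[\cite{BPS22}] \label{cor:main}
Both parts of Theorem \ref{thm:main} hold under the combinatorial prior with $k \le \frac n2$ and $k \to \infty$.
\end{cor}

We prove the lower bounds in Section \ref{sec:lower} and the upper bounds in Appendix \ref{app:upper}. No result on group testing is assumed. Apart from the inequalities of Markov, Chebyshev, and Chernoff, we use only \emph{Harris's inequality} \cite{Har60}: if $E_1,\dots,E_r$ are increasing events in finitely many independent Bernoulli variables, then $\PP[\bigcap_j E_j] \ge \prod_j \PP[E_j]$.

\medskip\noindent
{\bf The lower bound.} Like earlier proofs, ours looks for a defective item that is hidden by other defectives. Combining Harris's inequality with an average over items is due to \cite{MTT08,Ald19}. Passing to a random sub-population, discarding large tests, and collecting independent candidates are ideas from \cite{CGHL21}, and the last two also appear in \cite{BPS22}. We simplify the argument in two ways:
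\begin{itemize}
  \item We bound the success probability by the probability of a \emph{decreasing} event. Every regime, including the linear one, then reduces to the single prevalence $(\ln 2)^2/\ln k$.
  \item One averaging argument (Lemma \ref{lem:witness}) finds an item that is never tested alone, lies in few tests, and is reasonably likely to be hidden. This removes the need for the deletion of high-degree items, the repeated cleaning of singleton tests, the tracking of the test-to-item ratio, and the asymptotic optimization over test sizes in \cite{BPS22}.
\end{itemize}

\noindent
{\bf The upper bound.} The use of spatial coupling, the weighted score, and the plan of approximate recovery followed by an expansion-based clean-up all come from \cite{CGHL21}. Our simplifications are as follows:
\begin{itemize}
  \item The design consists of independent random partitions. The tests of any one item are then exactly independent, and no concentration estimates for degrees or numbers of positive tests are needed.
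  \item The blocks form an open chain of constant length, so there is no seed to be tested and decoded separately.
  \item False positives are bounded by applying Markov's inequality to a product of mean at most one, in place of a large-deviations optimization.
  \item A single expansion lemma controls the spread of errors in both phases of the decoder.
\end{itemize}
The same design works for every $k \to \infty$, including $k = n^{o(1)}$ and $k = n^{1-o(1)}$, so the Definite Defectives analysis is not needed either.

\subsection{Further Existing Results}

Spatial coupling has been extended to noisy tests \cite{CHH24} and to threshold tests \cite{CvdH26}. The latter work simplifies the analysis of \cite{CGHL21} in a different direction, by avoiding weighted scores. It keeps the separately decoded seed and the degree estimates, and it assumes $k = \lfloor n^\theta \rfloor$ with $\theta$ fixed. Lower bounds based on hidden items have been adapted to other recovery criteria and test models in \cite{MS25,TMS26}.

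Several of our smaller ingredients are also standard. Decoding to a smallest consistent set was studied in \cite{ABJ14}, and designs made of independent partitions in \cite{TTS22}. Thresholding a likelihood ratio goes back to channel coding \cite{Sha57}, and the clean-up analysis follows the pattern of expander codes \cite{SS96}.

\section{Proofs of Algorithm-Independent Lower Bounds} \label{sec:lower}

We may assume that $\epsilon < 1$ and that $n$ is large. By conditioning on the randomness of the strategy, we may also assume that the tests and the decoder are deterministic. Implied constants depend only on $\epsilon$. Define
\begin{equation}
  N = \min\Big\{ n,\ \frac{k\ln k}{(\ln 2)^2} \Big\}.
\end{equation}
Since $\min\{T^*,n\} \le \max\{k \log_2\frac nk, N\}$, it suffices to prove failure under each of the two conditions $T \le (1-\epsilon)k\log_2\frac nk$ and $T \le (1-\epsilon)N$.

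\subsection{Proof of the Lower Bound for Theorem \ref{thm:main}}

The first condition is handled by counting. The decoder is correct on at most $2^T \le p^{-(1-\epsilon)k}$ sets, and each set of size at least $(1-\frac\epsilon2)k$ has probability at most $p^{(1-\epsilon/2)k}$. The success probability is therefore at most
\[
  \PP\big[|S| < (1-\tfrac\epsilon2)k\big] + p^{\epsilon k/2} = o(1).
\]
For the second condition, we use the following notion.

\begin{defn}
A test is \emph{private} to a member $i$ of a set $A \subseteq [n]$ if it contains $i$ and no other member of $A$. The set $A$ is \emph{irredundant} if each of its members has a private test.
\end{defn}

Note that every subset of an irredundant set is irredundant.

\begin{lem} \label{lem:irr}
The success probability is at most $\PP[S \text{ is irredundant}]$.
\end{lem}

\begin{proof}
For each possible outcome vector $y$, let $A_y$ be a smallest set producing $y$. This set is irredundant, because a member with no private test could be deleted without changing $y$. Since $p \le \frac12$, it is also a most likely set producing $y$. The decoder is correct on at most one set for each $y$, so it succeeds with probability at most $\sum_y \PP[S = A_y] \le \PP[S \text{ is irredundant}]$.
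\end{proof}

It remains to show that $S$ is unlikely to be irredundant. Set
\begin{equation}
  p_0 = \frac{(\ln 2)^2}{\ln k}, \qquad q = 1-p_0, \qquad z = \lceil (\ln k)^3 \rceil, \qquad L = \ln k + \ln\frac1{p_0} + 1,
\end{equation}
so that $N = \min\{n, k/p_0\} \ge k$ and $L = (1+o(1))\ln k$. The next lemma is the main step.

\begin{lem} \label{lem:witness}
Let $U$ be a set of at least $(1-\frac\epsilon2)N$ items, each defective independently with probability $p_0$. Consider at most $(1-\epsilon)N$ tests, each containing at most $z$ items of $U$. Then there exist a set $B \subseteq U$ with $|B| \le 1+z^2L$ and an item $i \in B$ such that the following event has probability at least $\rho := p_0 e^{-(1-\epsilon/2)L}$: the item $i$ is defective, and each of these tests that contains $i$ also contains another defective from $B$.
\end{lem}

\begin{proof}
Let each test charge the items of $U$ that it contains. If there is only one such item, it is charged $L$. If there are $x \ge 2$, each is charged $c_x + \frac1z$, where $c_x = \ln\frac{1}{1-q^{x-1}}$.

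We claim that each test charges at most $L$ in total. For $x \ge 2$, put $u = q^{x-1}$, so that $x-1 \le \frac{1}{p_0}\ln\frac1u$. Since $\ln\frac1u \cdot \ln\frac1{1-u} \le (\ln 2)^2$ for $u \in (0,1)$,\footnote{The derivative of the left side has the sign of $(1-u)\ln(1-u) - u\ln u$. This expression is concave on $[0,\frac12]$ and vanishes at both endpoints, so it is non-negative there. By symmetry, the maximum is at $u = \frac12$.} we have
\[
  x\Big(c_x + \frac1z\Big) = (x-1)c_x + c_x + \frac xz \le \frac{(\ln 2)^2}{p_0} + \ln\frac1{p_0} + 1 = L.
\]
By averaging, some $i \in U$ has total charge at most $\frac{1-\epsilon}{1-\epsilon/2}L \le (1-\frac\epsilon2)L$.

As this charge is below $L$, each test containing $i$ contains another item of $U$, and there are at most $zL$ such tests. Let $B$ consist of $i$ and all items of $U$ in these tests, so that $|B| \le 1+z^2L$. A test containing $i$ and $x-1$ other items of $U$ has a defective among the latter with probability $e^{-c_x}$. The values $c_x$ of the tests containing $i$ sum to at most $(1-\frac\epsilon2)L$, so Harris's inequality gives the claimed probability.
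\end{proof}

\begin{lem} \label{lem:main}
If $T \le (1-\epsilon)N$, then $\PP[S \text{ is irredundant}] \le e^{-\Omega((\ln k)^2)}$.
\end{lem}

\begin{proof}
\emph{Step 1: Change the prevalence to $p_0$.} Form $V$ by keeping each item independently with probability $\min\{1, p/p_0\}$, and form $S_0$ by keeping each item of $V$ independently with probability $p_0$. Then $S_0$ is i.i.d.~with prevalence $\min\{p,p_0\}$, so it can be coupled with $S$ such that $S_0 \subseteq S$. It therefore suffices to bound the probability that $S_0$ is irredundant. Since $|V|$ is binomial with mean $N \ge k$, we have $|V| \ge (1-\frac\epsilon4)N$ except with probability $e^{-\Omega(k)}$. Condition on any such $V$.

\emph{Step 2: Set aside the large tests.} Call a test \emph{large} if it contains more than $z$ items of $V$, and \emph{small} otherwise. Among $z$ given items of $V$, at most one lies in $S_0$ with probability at most $zq^{z-1}$. Hence, except with probability $Tzq^{z-1} = e^{-\Omega((\ln k)^2)}$, every large test contains at least two members of $S_0$, and so is private to none of them.

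\emph{Step 3: Find many independent chances of failure.} Start with $U = V$. While $|U| \ge (1-\frac\epsilon2)N$, apply Lemma \ref{lem:witness} to $U$ and the small tests, and delete the resulting set $B$ from $U$. At least $\frac\epsilon4 N$ items are deleted, so we obtain disjoint sets $B_1,\dots,B_R$ with
\[
  R \ge \frac{\epsilon N}{4(1+z^2L)} \ge k^{1-o(1)}.
\]
The $j$-th event provided by Lemma \ref{lem:witness} depends only on $S_0 \cap B_j$, so these $R$ events are independent. Each has probability at least $\rho = k^{-1+\epsilon/2-o(1)}$. Hence, except with probability $e^{-\rho R} \le \exp(-k^{\epsilon/2-o(1)})$, one of them occurs, and then some member of $S_0$ has no private small test.

Outside the three exceptional events, this member has no private test at all, so $S_0$ is not irredundant.
\end{proof}

Lemmas \ref{lem:irr} and \ref{lem:main} complete the proof of Theorem \ref{thm:main}(ii).

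\subsection{Proof of the Lower Bound for Corollary \ref{cor:main}}

Under the combinatorial prior, the success probability is at most the number of outcome vectors produced by sets of size $k$, divided by $\binom nk$. If $T \le (1-\epsilon)k\log_2\frac nk$, this ratio is at most $2^T(k/n)^k \le 2^{-\epsilon k}$.

Now suppose that $T \le (1-\epsilon)N$. Let $f_j$ be the fraction of the sets of size $j$ that are irredundant, which is non-increasing in $j$, and let $a = \lceil (1-\frac\epsilon4)k \rceil$. Each outcome vector above is also produced by an irredundant set of size at most $k$. Since $k \le \frac n2$, the success probability is at most
\[
  \sum_{j=0}^k f_j \frac{\binom nj}{\binom nk} \le (k+1)\Bigg( f_a + \frac{\binom na}{\binom nk} \Bigg),
  \qquad\text{where}\qquad
  \frac{\binom na}{\binom nk} \le \prod_{j=a+1}^k \frac jk = e^{-\Omega(k)}.
\]
To bound $f_a$, let $S'$ be i.i.d.~with expected size $k' = (1-\frac\epsilon2)k$. Then $\PP[|S'| \le a] \ge \frac12$, so $S'$ is irredundant with probability at least $f_a/2$. Replacing $k$ by $k'$ multiplies $N$ by at least $1-\frac\epsilon2-o(1)$, so Lemma \ref{lem:main} applies to $S'$ with $\frac\epsilon3$ in place of $\epsilon$. Thus $f_a \le e^{-\Omega((\ln k)^2)}$, and the success probability is $o(1)$.

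\section{Conclusion}

We have given a self-contained proof that $\min\{T^*,n\}$ is the threshold for non-adaptive probabilistic group testing whenever $k \to \infty$ and $p \le \frac12$. The term $k\ln k/(\ln 2)^2$ has the same meaning in both halves of the proof. With fewer tests (and fewer than $n$), some defective has no private test, whereas with more, a suitable design gives every defective many private tests. We have not optimized the convergence rates, and it would be interesting to know whether similar arguments can identify the second-order term of the threshold.

\appendix

\section{Proofs of Algorithmic Upper Bounds} \label{app:upper}

We treat both priors together. If $(1+\epsilon)T^* \ge n$, we test every item individually. It thus suffices to give a strategy with at most $(1+\epsilon)T^*$ tests for large $n$.

\medskip\noindent
{\bf Parameters.} Fix $\eta \in (0,\frac15)$ such that $\frac{(1+\eta)^2}{1-5\eta} < 1+\epsilon$. Next, fix an integer $s$ such that the weights $w_r = \ln\frac{1}{1-2^{-r/s}}$, for $r = 1,\dots,s$, satisfy
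\begin{equation} \label{eq:riemann}
  \frac1s \sum_{r=1}^s 2^{r/s-1} w_r > 1-\eta.
\end{equation}
This is possible because the left side is a Riemann sum of a positive function that is continuous on $(0,1]$, whose integral is (substituting $v = 2^t$)
\[
  \int_0^1 2^{t-1}\ln\frac{1}{1-2^{-t}}\,dt = \frac{1}{2\ln 2}\int_1^2 \ln\frac{v}{v-1}\,dv = 1.
\]
The largest weight is $w_1$. Let $\ell = \lceil s/\eta \rceil$, and fix $\gamma \in (0,\frac14)$ with $\gamma w_1 \le \eta$ and $H_2(2\gamma) \le \eta$, where $H_2$ is the binary entropy in bits. All of these constants depend only on $\epsilon$.

Let $\Delta$ be the smallest multiple of $s$ with $(1-5\eta)\Delta \ge \max\{\ln\frac nk, \log_2 k\} = \frac{T^*\ln 2}{k}$. Then $\Delta = \Theta(\log n)$, and
\begin{equation} \label{eq:Delta}
  \frac nk \le e^{(1-5\eta)\Delta}, \qquad k \le 2^{(1-5\eta)\Delta}, \qquad n \le e^{2\Delta}.
\end{equation}
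Finally, let $m = (1+\eta)k/\ell$ and $M = \lceil sm/\ln 2 \rceil + 1$, so that
\begin{equation} \label{eq:M}
  (1-1/M)^m \ge e^{-m/(M-1)} \ge 2^{-1/s}.
\end{equation}

\medskip\noindent
{\bf Test design.} Split the items into \emph{blocks} $1,\dots,\ell$ whose sizes differ by at most one. The tests are arranged in \emph{layers} $1,\dots,\ell+s-1$. Each layer has $\Delta/s$ \emph{rounds}, and each round has $M$ tests. An item of block $j$ joins one uniformly random test in each round of layers $j,\dots,j+s-1$, with all choices independent. Every item thus lies in exactly $\Delta$ tests, and since $k \to \infty$,
\[
  T = (\ell+s-1)\frac{\Delta}{s}M \le (1+o(1))(1+\eta)^2\frac{k\Delta}{\ln 2} \le (1+\epsilon)T^*
\]
for large $n$.

For an item $i$ in block $j$, call blocks $1,\dots,j-1$ \emph{earlier}, and say that its tests in layer $j+r-1$ have \emph{depth} $r$. A test of depth $r$ draws its items from at most $s-r$ earlier blocks and at most $r$ other blocks.

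\medskip\noindent
{\bf Decoding algorithm.} Given a current estimate $K$ of $S$, define two statistics for each item $i$:
\begin{itemize}
  \item The score $\sigma_K(i)$ is zero if $i$ lies in a negative test. Otherwise, it is the total weight of the tests of $i$ that contain no member of $K$ from an earlier block, where a test of depth $r$ has weight $w_r$.
  \item The count $\pi_K(i)$ is the number of positive tests of $i$ that contain no member of $K \setminus \{i\}$.
\end{itemize}
The decoder has two phases:
\begin{itemize}
  \item[(1)] Start with $K = \emptyset$. For $j = 1,\dots,\ell$, add to $K$ all items $i$ of block $j$ with $\sigma_K(i) \ge (1-3\eta)\Delta$.
  \item[(2)] Repeat $\lfloor \log_2 n \rfloor + 1$ times: replace $K$ by $\{i : \pi_K(i) > \gamma\Delta\}$. Then output $K$.
\end{itemize}
This takes $O(\log n)$ passes over the design, and so runs in polynomial time.\footnote{Exact real arithmetic is unnecessary. One may take $\eta$ and $\gamma$ rational, and round the weights down to rationals that still satisfy \eqref{eq:riemann}. The analysis is unchanged.}

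\medskip\noindent
{\bf Analysis.} The number of defectives in a block is binomial or hypergeometric with mean $(1+o(1))k/\ell$. By Chebyshev's inequality, with probability $1-o(1)$ every block contains at most $m$ defectives. Fix any such $S$, and note that $|S| \le 2k$. All remaining probabilities refer to the design.

When studying an item $i$, we condition on its own choices. Its $\Delta$ tests lie in different rounds, so their contents are independent, as are the contributions of different blocks to any one test. By \eqref{eq:M}, for any $b$ blocks and any test of $i$,
\begin{equation} \label{eq:miss}
  \PP[\text{the test contains no member of } S\setminus\{i\} \text{ from these blocks}] \ge 2^{-b/s}.
\end{equation}
The first two lemmas describe the statistics at the true set $K = S$. The third limits the effect of using an inexact $K$.

\begin{lem} \label{lem:private}
With probability $1-o(1)$, every defective $i$ has $\pi_S(i) > 2\gamma\Delta$.
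\end{lem}

\begin{proof}
By \eqref{eq:miss} with $b = s$, each test of $i$ is private to $i$ with probability at least $\frac12$, independently. The Chernoff bound gives $\PP[\pi_S(i) \le 2\gamma\Delta] \le 2^{-(1-H_2(2\gamma))\Delta} \le 2^{-(1-\eta)\Delta}$. By \eqref{eq:Delta}, the sum of these probabilities over $i \in S$ is at most $2 \cdot 2^{-4\eta\Delta} = o(1)$.
\end{proof}

\begin{lem} \label{lem:score}
Let $F$ consist of the defectives with $\sigma_S(i) < (1-2\eta)\Delta$ and the non-defectives with $\sigma_S(i) \ge (1-4\eta)\Delta$. Then $\EE|F| = o(k)$.
\end{lem}

\begin{proof}
If $i$ is defective, then $\sigma_S(i)$ is a sum of $\Delta$ independent terms in $[0,w_1]$. By \eqref{eq:miss} with $b = s-r$, and \eqref{eq:riemann}, its mean is at least $\frac\Delta s\sum_r 2^{r/s-1}w_r > (1-\eta)\Delta$. Chebyshev's inequality gives $\PP[i \in F] \le w_1^2/(\eta^2\Delta)$.

Now let $i$ be non-defective. For a test $t$ of $i$ with depth $r$, define
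\[
  Z_t = \begin{cases}
    0 & \text{if $t$ is negative,} \\
    1 & \text{if $t$ contains a defective from an earlier block,} \\
    e^{w_r} & \text{otherwise.}
  \end{cases}
\]
Let $\alpha$ be the probability that $t$ contains no defective from an earlier block. By \eqref{eq:miss} with $b = r$, the other blocks independently supply a defective with probability at most $1-2^{-r/s}$. Hence,
\[
  \EE[Z_t] \le (1-\alpha) + \alpha(1-2^{-r/s})e^{w_r} \le 1.
\]
The $Z_t$ are independent, and their product equals $e^{\sigma_S(i)}$ whenever $\sigma_S(i) > 0$. Markov's inequality therefore gives $\PP[i \in F] \le e^{-(1-4\eta)\Delta}$, which is at most $\frac kn e^{-\eta\Delta}$ by \eqref{eq:Delta}.

Summing over all items yields $\EE|F| \le O(k/\Delta) + ke^{-\eta\Delta} = o(k)$.
\end{proof}

For $A \subseteq [n]$, let $\Gamma(A)$ be the set of items $i$ such that more than $\gamma\Delta$ tests of $i$ contain a member of $A \setminus \{i\}$. Note that $\Gamma$ is monotone and that $\Gamma(\emptyset) = \emptyset$.

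\begin{lem} \label{lem:expand}
There is a constant $\delta > 0$ such that, with probability $1-o(1)$, every set $A$ with $|A| \le \delta k$ satisfies $|\Gamma(A)| \le |A|/2$.
\end{lem}

\begin{proof}
For a set $C$ of $c$ items, reveal their $c\Delta$ choices one at a time in a fixed order. Call a choice a \emph{repeat} if it selects a test that has already been selected.

Suppose that $A$ violates the claim. Take $A' \subseteq \Gamma(A)$ of size $\lfloor |A|/2 \rfloor + 1$, and let $C = A \cup A'$, so that $1 \le c \le 2\delta k$ and $c \le 3|A'|$. More than $\gamma\Delta|A'|$ of the choices select a test containing at least two items of $C$. A test containing $u \ge 2$ items of $C$ accounts for $u-1 \ge u/2$ repeats, so $C$ has at least $\gamma\Delta c/6$ repeats.

On the other hand, for any fixed $C$ with $c \le 2\delta k$, each choice is a repeat with conditional probability at most $c/M \le 2\delta\ell$, since $M \ge k/\ell$. Choose $\delta$ such that $2e^2(2\delta\ell)^{\gamma/6} \le \frac12$. A union bound over $C$ and the positions of the repeats, together with $n \le e^{2\Delta}$, bounds the probability of a violation by
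\[
  \sum_{c \ge 1} n^c\, 2^{c\Delta} (2\delta\ell)^{\gamma\Delta c/6} \le \sum_{c\ge1} 2^{-c\Delta} = o(1). \qedhere
\]
\end{proof}

\noindent
{\bf Completing the proof.} With probability $1-o(1)$, the conclusions of Lemmas \ref{lem:private} and \ref{lem:expand} hold, and $|F| \le \delta k/2$ by Lemma \ref{lem:score} and Markov's inequality. We show that the decoder then succeeds.

\emph{Phase 1 makes at most $\delta k$ errors.} Let $E_j$ be the set of items in blocks $1,\dots,j$ that this phase misclassifies, with $E_0 = \emptyset$. When an item $i$ of block $j$ is scored, only its tests that meet $E_{j-1}$ can contribute differently to $\sigma_K(i)$ and $\sigma_S(i)$. Hence, if $i \notin \Gamma(E_{j-1})$, then
\[
  |\sigma_K(i) - \sigma_S(i)| \le \gamma w_1\Delta \le \eta\Delta.
\]
If also $i \notin F$, then $i$ is classified correctly. As the sets $E_j$ are nested and $\Gamma$ is monotone, it follows that $E_j \subseteq F \cup \Gamma(E_{j-1})$. By induction and Lemma \ref{lem:expand},
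\[
  |E_j| \le \frac{\delta k}{2} + \frac{|E_{j-1}|}{2} \le \delta k.
\]

\emph{Each iteration of Phase 2 at least halves the number of errors.} Let $E$ be the symmetric difference of $S$ and the current $K$, and suppose that $|E| \le \delta k$. If $i \notin \Gamma(E)$, then $|\pi_K(i) - \pi_S(i)| \le \gamma\Delta$. We have $\pi_S(i) > 2\gamma\Delta$ for defective $i$ and $\pi_S(i) = 0$ for non-defective $i$, so the update classifies $i$ correctly. All new errors therefore lie in $\Gamma(E)$, which has size at most $|E|/2$. After $\lfloor \log_2 n \rfloor + 1$ iterations, $K = S$.

The random design thus succeeds with probability $1-o(1)$, and by averaging, so does some fixed design. This proves part (i) of Theorem \ref{thm:main} and of Corollary \ref{cor:main}. \qed

\end{document}
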